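# Searching and Routing with the Non-Backtracking Path Measure on Complex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Pei showed that the mean time a random walker needs to trace a path is governed by the product of the degrees along it. Their simulations indicated that paths of smallest product balance traffic. We extend their formula to a walker that gives weight $q\in[0,1]$ to stepping back, which replaces the product by $\varphi_q=\prod(d-1+q)$. We then analyze the minimizing paths on random networks with prescribed degrees. The most quickly found path between two typical nodes takes $n^{1+1/\alpha_q+o(1)}$ steps, where $\alpha_0=1$ and $\alpha_q<1$ for $q>0$. Our main result is that routing by minimum $\varphi_0$ overloads no edge: the largest load is within a factor $1+o(1)$ of the average load, and of the best that any routing can achieve. Up to scaling, no other degree-based weight has this property. On scale-free networks with exponent at least three, the Wang–Pei routing misses the optimum by a power of $n$.

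## I. INTRODUCTION

Random walks connect the structure of a network with the processes that run on it. Their hitting, cover and mixing times are classical subjects [1], and they are widely used to model search and transport [2]. Waiting times for prescribed patterns have been computed for independent trials and Markov chains [3, 4], and hitting times have been studied for walkers with one step of memory [5].

Wang and Pei [6] considered a walker whose target is a path $R=\epsilon_0\cdots\epsilon_l$ in a network with $n$ nodes, $m$ edges and degrees $d_v$. Let $T$ be the first time the walker has traversed $R$ in consecutive steps. They obtained $\langle T\rangle=2m\varphi(R)+T_2$, where $\varphi$ is the product of the interior degrees and $T_2$ depends on $R$ only through its ends. They then proposed routing traffic along minimizers of $\varphi$, and supported this with simulations. Their work leaves open how small $\langle T\rangle$ can be made between two nodes, and whether the minimizing paths really balance the load.

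We answer both questions for random networks with prescribed degrees, under the conditions stated in Section II. Consider the measures

$$\varphi_q(R)=\prod_{i=1}^{l-1}\left(d_{\epsilon_i}-1+q\right),\qquad 0\le q\le 1. \tag{1}$$

The measure of [6] is $\varphi_1$, while $\varphi_0$ occurs in the search information of [7]. Suppose every ordered pair of nodes sends one unit of traffic along its minimizers of $\varphi_0$. We prove that, with high probability, *every* directed edge then carries at most

$$(1+o(1))\,\frac{n^2\log n}{\sum_v d_v\log(d_v-1)}$$

units, which matches a counting bound valid for all routings. For $\varphi_1$, the largest load is greater by at least a factor $\Delta^{1-\alpha_1}n^{-o(1)}$, where $\Delta$ is the largest degree.

Section II derives the hitting time for every $q$ and finds the exponent of its minimum. Section III proves the routing theorem and shows that the other degree-based measures fail. Section IV concludes.

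## II. ANALYSIS OF THE SEARCH TIME

Let $G$ be connected, with all degrees at least three. Loops and multiple edges are allowed, and a path has distinct nodes and specified edges. Each edge gives two arcs, so there are $N=2m$ arcs.

After entering $v$, the walker takes the reverse arc with probability $q/(d_v-1+q)$ and each other arc with probability $1/(d_v-1+q)$. Thus $q=1$ is the simple walk and $q=0$ is the non-backtracking walk. The transition matrix $P$ on arcs is doubly stochastic. Write $H(e,e')$ for its mean hitting times.

We first bound $H$. The non-reversing transitions at a node of degree $d$ form $K_{d,d}$ minus a perfect matching, which is $(d-1)$-edge-connected. Every nontrivial bipartition of the arcs splits the arcs at some node. Hence every cut has conductance at least $(d-1)/2d\ge1/3$ for the matrix $(P+P^{\mathsf T})/2$. In particular, $P$ is irreducible.

Send a unit current between two states and order all states by potential. Consecutive potentials differ by at most $3$, so effective resistances are at most $3N$. Commute times of a chain do not exceed those of its additive symmetrization [8]. Therefore $H\le 3N^2$.

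Now let $R$ have arcs $e_1,\dots,e_l$ with $l\ge2$, and start the walker on a fixed arc $e_0$. The stationary probability of this sequence of arcs is $1/(N\varphi_q)$, so its mean recurrence time is $N\varphi_q$ by Kac's formula. Two occurrences cannot overlap, since $e_1$ appears only once in $R$. If $T_R$ is the mean time to complete $R$ starting from $e_1$, it follows that

$$N\varphi_q=H(e_l,e_1)+T_R,\qquad \langle T\rangle=H(e_0,e_1)+T_R.$$

This standard pattern argument [3, 4] gives

$$\langle T\rangle=2m\,\varphi_q(R)+T_2,\qquad T_2=H(e_0,e_1)-H(e_l,e_1),\qquad |T_2|\le 3N^2. \tag{2}$$

For $l=1$, read $H(e_l,e_1)$ as the mean return time $N$. For $q=1$, Eq. (2) recovers the decomposition of [6].

**Random networks.** From now on, $G$ is the configuration model: node $v$ has $d_v$ half-edges, and all half-edges are paired uniformly at random. We assume:

- **(A1)** All $d_v\ge3$, the fraction of nodes of degree $k$ tends to $p_k$, $\Delta\le n^{1/2+o(1)}$, and $\sum_v d_v^{1+\gamma}=O(n)$ for some $\gamma\in(0,1)$.
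- **(A2)** Every $\log(d_v-1)$ lies in the closed additive group $\Gamma$ generated by $\{\log(k-1):p_k>0\}$.

Where indicated, we also use:

- **(A3)** The moment bound in (A1) holds for every $\gamma<1$.

Condition (A2) holds for regular networks, and whenever two consecutive degrees have positive limiting frequency. Power laws with exponent at least three satisfy all three conditions. Power laws with exponent in $(2,3)$, cut off at $\sqrt n$, satisfy (A1) and (A2).

Put $L=\log n$ and $p_k^*=kp_k/\sum_j jp_j$. The abbreviation "whp" means with probability tending to one, and $c,C$ denote positive constants. The network is connected whp, as Eq. (13) will show. If $\sum d_v^2=O(n)$, it is simple with probability bounded away from zero [9], so our results then also hold for uniform simple graphs.

We reveal edges one at a time, by choosing a free half-edge and drawing its partner uniformly. A node is *exposed* once it has been encountered. A pairing is a *collision* if the partner belongs to an exposed node. After $\tau=o(n)$ pairings, Hölder's inequality gives

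$$\vartheta:=\frac1N\sum_{v\text{ exposed}}d_v\le C\left(\frac{\tau+1}{n}\right)^{\gamma/2}, \tag{3}$$

and the next pairing is a collision with probability at most $2\vartheta$.

**Finding light paths.** Give a node of degree $k$ a fixed weight $w(k)>0$. The weight of a path is the sum over its interior nodes. As in first passage percolation [10], growth is controlled by

$$M(\theta)=\sum_k p_k^*(k-1)e^{-\theta w(k)}.$$

*Growth estimate.* Let $\theta>0$ and $M(\theta)>1$. Suppose $o(n)$ edges are revealed, $J_0$ free half-edges at exposed nodes are given, and $J_0\le J_1=o(n)$. With probability at least $1-Ce^{-cJ_0}$, a further $O(J_1)$ pairings produce $J_1$ free half-edges. Each descends from a given one through new nodes of bounded degree and total weight at most

$$\theta^{-1}\log(J_1/J_0)+C. \tag{4}$$

To prove this, choose $K$ so that the terms $k\le K$ of $M(\theta)$ have sum $M_K>1$. Consider the branching process in which a half-edge has $k-1$ children with probability $p_k^*$ for $k\le K$, and none otherwise. In generation $j$, accumulated weights take at most $(j+1)^K$ values, and the expected sum of $e^{-\theta\cdot\text{weight}}$ is $M_K^j$. For large $j$, some weight $z>0$ therefore has expected multiplicity above $2e^{\theta z}$.

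Given $J$ half-edges of $G$, reveal $j$ generations from each in turn, stopping at collisions and at degrees above $K$. By (3), each half-edge that is still free yields a bounded number of descendants of weight $z$, with conditional mean at least $\frac32e^{\theta z}$. Collisions have conditional probability $o(1)$, and each causes a bounded loss. By Azuma's inequality, at least $e^{\theta z}J$ descendants remain free, except with probability $Ce^{-cJ}$. Keep $\lceil e^{\theta z}J\rceil$ of them and repeat. Summing the failure probabilities proves the estimate.

Now choose nodes $s,t$ uniformly. From $s$, reveal a binary tree with a fixed number $J_0$ of free half-edges. Whp there is no collision, and its weights are bounded in probability. Apply (4) with $J_1=\lceil\sqrt n L\rceil$, and then do the same from $t$.

Whp at least half of the first set remains free. The two sets then fail to be linked with probability at most $(1-J_1/2N)^{J_1/4}=o(1)$. Letting $J_0\to\infty$ shows that, if $M(\theta)>1$, then whp

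$$\text{all but }o(n^2)\text{ pairs are joined by a path of weight at most }(1+o(1))L/\theta. \tag{5}$$

**Counting light paths.** Take $w(k)=\log(k-1+q)$ and assume (A3). Then $M$ is finite, continuous and strictly decreasing on $(0,\infty)$, with $M(0+)\ge2$. Define $\alpha_q$ by

$$\sum_k p_k^*(k-1)(k-1+q)^{-\alpha_q}=1. \tag{6}$$

Evaluating $M(1)$ gives $\alpha_0=1$ and $0<\alpha_q<1$ for $q>0$.

For $\theta>\alpha_q$, the sums $M_n=N^{-1}\sum_v d_v(d_v-1)e^{-\theta w(d_v)}$ converge to $M(\theta)<1$. Any $j=O(L)$ compatible pairings are present with probability $(1+o(1))N^{-j}$. Thus, for $x=O(L)$, the expected number of paths of weight at most $x$ with prescribed first and last half-edges is at most

$$\frac{1+o(1)}N\,e^{\theta x}\sum_{j\ge0}M_n^j\le \frac{Ce^{\theta x}}N. \tag{7}$$

The same bound holds conditionally on $O(L)$ revealed edges, for paths that do not use them.

Summing (7) over the end half-edges and using (5), we find $\min\varphi_q=n^{1/\alpha_q+o(1)}$ for almost all pairs. When $q>0$, the term $T_2$ in (2) is then negligible.

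When $q=0$, Eq. (2) gives $\min\langle T\rangle\le n^{2+o(1)}$ for these pairs, and shows that the minimizers have at most $2L$ edges. In $\tau$ steps, a walker traces at most $2L(\tau+1)$ such paths. By Markov's inequality, at most $4L(\tau+1)$ of them have $\langle T\rangle\le\tau/2$. Taking $\tau=n^2/L^2$ gives the matching lower bound. We have proved the following.

**Theorem 1.** *Assume (A1)–(A3), and fix $q\in[0,1]$ and the starting arc. Whp, all but $o(n^2)$ pairs $(s,t)$ satisfy*

$$\min_{R:\,s\to t}\langle T\rangle=n^{1+1/\alpha_q+o(1)}.$$

Any fixed amount of backtracking therefore slows the search by a power of $n$.

## III. THE NON-BACKTRACKING PATH MEASURE

We turn to transport. Yan *et al.* [11] route with node weights $k^\beta$, and Danila *et al.* [12] adjust weights iteratively. Both aim at the largest node load and, like [6], assess their rules numerically. We study the largest edge load, which also controls node load relative to degree.

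The closest rigorous bound we know for minimum-weight routing is due to Tucci [13]: shortest paths on random regular graphs give maximum betweenness $O(n\log^3n)$. Minimum-weight paths need not equalize loads, even on a symmetric network. On the complete graph with random lengths, the loads have a nondegenerate limit law [14].

Fix demands $f(s,t)\in[0,1]$ for $s\ne t$, chosen independently of the pairing, with total $F\ge cn^2$. A *routing* divides each demand among paths. Its *congestion* is the largest load on an arc, and $B(v)$ denotes the traffic passing through $v$. The *$\varphi_0$-routing* divides each demand equally among the paths minimizing $\varphi_0$.

Call $\log(d_v-1)$ the *cost* of $v$, and write

$$\ell(R)=\log\varphi_0(R),\qquad h=\sum_kp_k^*\log(k-1),\qquad \lambda=\frac{FL}{hN}.$$

**A benchmark.** The non-backtracking continuations of an arc form a tree in which probabilities at least halve at each step. Continuations with probability in $[2^i/y,2^{i+1}/y)$ form an antichain, so there are at most $2^{-i}y$ of them. Hence

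$$\#\{\text{continuations with probability at least }1/y\}\le2y. \tag{8}$$

It follows that at most $2Ne^z$ paths have cost at most $z$. Every routing therefore satisfies

$$\sum_vB(v)\log(d_v-1)\ge\int_0^\infty(F-2Ne^z)_+\,dz\ge F\log\frac{F}{2eN}. \tag{9}$$

Since $B(v)$ is at most $d_v$ times the congestion, the congestion is at least $(1-o(1))\lambda$.

This is a counting bound of the kind used in [15, 16], and $h$ is the entropy that governs non-backtracking mixing [17]. We claim no novelty for the benchmark. Our task is to show that the minimizers of $\varphi_0$ stay below $(1+o(1))\lambda$ on every arc.

The proof estimates the probability that a path through a given arc has no cheaper competitor, and then sums over paths. We borrow exploration by path probability and repeated sampling of walks from [17, 18], and the use of neighborhoods with at most one cycle from [19].

**Renewal estimates.** Let $0=S_0,S_1,\dots$ have independent increments $\log(d_v-1)$, where $v$ is chosen with probability $d_v/N$. Put $U_n(I)=\sum_j\Pr(S_j\in I)$. Every unit interval has $U_n$-measure at most $2$.

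If $\Gamma=\mathbb R$, set $\rho=0$ and $\kappa=1$, and let $\nu$ be Lebesgue measure. If $\Gamma=\rho\mathbb Z$, set $\kappa=\rho/(e^\rho-1)$, and let $\nu$ give mass $\rho$ to each point of $\Gamma$. For every bounded interval $I$,

$$U_n(z+I)\longrightarrow\nu(I)/h\qquad\text{as }n,z\to\infty,\ z\in\Gamma. \tag{10}$$

For the limiting increment law, this is Blackwell's theorem [20]. The increment laws converge in total variation. So (10) holds to any prescribed accuracy on $[z_0,2z_0]$, once $z_0$ and then $n$ are large. For $z>2z_0$, restart the walk when it first reaches $[z-2z_0,\infty)$. The remaining distance to $z$ lies in $[z_0,2z_0]$ unless the overshoot exceeds $z_0$. That event has probability at most $2\sum_{i\ge0}\Pr(S_1>z_0+i)=O(e^{-\gamma z_0})$. This proves (10).

Define

$$Q(y)=\int_0^1e^{-(\kappa+u\rho)y}\,du,\qquad g(z)=e^zQ(e^z).$$

Then $\int g(\xi+z)\,\nu(d\xi)=1$ for every real $z$. For $\rho=0$ this is immediate. For $\rho>0$ the sum telescopes, because $\rho yQ(y)=e^{-\kappa y}-e^{-\kappa e^\rho y}$.

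The function $g$ is continuous and at most $Ce^{-|z|}$. Truncation and upper Riemann sums in (10) therefore give, uniformly in real $z$,

$$\int g(\xi+z)\,U_n(d\xi)\le C,\qquad \int_{\xi\ge\sqrt L}g(\xi+z)\,U_n(d\xi)\le\frac{1+o(1)}h. \tag{11}$$

**Finding competitors.** Fix $0<\eta\le\gamma/50$, and put $\zeta=\gamma\eta/20$.

A *front* at $s$ is a set of free half-edges $a$ with masses $\mu(a)>0$. For each $a$ there must be a revealed walk from $s$ to the node of $a$, whose nodes after the first have total cost at most $-\log\mu(a)$. An edge joining elements $a,b$ of fronts at $t,s$ creates an $s$–$t$ walk. The cost of this walk is at most its *nominal cost* $-\log(\mu(a)\mu(b))$.

To *expand* $a$, reveal its partner. If the partner belongs to a new node $v$, replace $a$ by the other $d_v-1$ half-edges of $v$, each of mass $\mu(a)/(d_v-1)$. Otherwise, delete $a$ and its partner from the fronts. Mass is conserved except at collisions. This exact conservation is the special property of $\varphi_0$.

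*Connection estimate.* Suppose at most $n^{1-\eta/2}$ edges are revealed. Let $\mathcal A,\mathcal B$ be disjoint fronts, with individual masses at most $n^{-\eta}$ and total masses $\mu_A,\mu_B\in[1/8,n^\zeta]$. Let $y=e^x$ satisfy $L|\mathcal A||\mathcal B|\le y\le n^{1+\zeta}$.

Expand $\mathcal A$ until all its masses are below $n^\eta/y$. By the argument for (8), this takes at most $2n^{1-\eta+2\zeta}$ pairings. Let $I_<$ and $I_=$ count the resulting links to $\mathcal B$ with nominal cost below $x$ and equal to $x$. Then, uniformly in these data,

$$\mathbb E\left[\mathbf 1_{I_<=0}(1-u)^{I_=}\right]\le(1+o(1))\exp\left[-(1-o(1))(\kappa+u\rho)\frac{\mu_A\mu_By}{hN}\right]. \tag{12}$$

This holds for $u=0$. It holds for all $u\in[0,1]$ if $x$ and the logarithms of all masses lie in $\Gamma$.

To prove (12), put

$$\chi(z)=\mathbf 1_{z>0}+u\mathbf 1_{z=0},\qquad W(z)=\int e^\xi\chi(z-\xi)\,U_n(d\xi).$$

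Then $W(z)\le2e^z$, and conditioning on the first increment gives

$$W(z)=\chi(z)+\sum_v\frac{d_v}N(d_v-1)\,W\big(z-\log(d_v-1)\big).$$

For the current fronts, define

$$z_{ab}=\log(\mu(a)\mu(b)y),\qquad \Phi=\frac1N\sum_{a\in\mathcal A,\,b\in\mathcal B}W(z_{ab}).$$

Let $\Phi_a$ or $\Phi_b$ be the part of this sum involving the indicated half-edge. Throughout the exploration, $\Phi\le\Lambda:=2\mu_A\mu_By/N\le n^{3\zeta}$, and each such part is at most $n^{-\eta+2\zeta}$. At the end, every $z_{ab}$ is negative, so $\Phi=0$.

Let $Z$ be the current value of $\mathbf 1_{I_<=0}(1-u)^{I_=}$. Expanding $a$ multiplies $Ze^{-\Phi}$ by $e^{\Phi_a}V$, where $V$ depends on the partner:

- For $b\in\mathcal B$, we have $V\le(1-\chi(z_{ab}))e^{\Phi_b}\le1-\chi(z_{ab})+2\Phi_b$.
- For $a'\in\mathcal A$, we have $V\le1+2\Phi_{a'}$.
- For a half-edge at a new node $v$, we have $V=e^{-\Psi_v}$, where $\Psi_v$ is the contribution of the new half-edges to $\Phi$.
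- In all other cases, $V=1$.

Define $\Psi_v=N^{-1}(d_v-1)\sum_bW(z_{ab}-\log(d_v-1))$ for exposed nodes as well. The properties of $W$ give

$$\Psi_v\le\beta_a:=\frac{2\mu(a)\mu_By}N,\qquad \Phi_a=\frac1N\sum_b\chi(z_{ab})+\sum_v\frac{d_v}N\Psi_v.$$

Each possible partner has probability between $1/N$ and $2/N$. Using $e^{-\Psi_v}\le1-(1-\beta_a)\Psi_v$, we obtain

$$\mathbb E[V\mid\text{past}]\le1-\Phi_a+\beta_a(\beta_a+\vartheta)+8\Lambda/N.$$

Thus $Ze^{-\Phi}$ becomes a supermartingale after division by the exponential of the accumulated errors $\beta_a(\beta_a+\vartheta)+8\Lambda/N$.

At most $2L$ generations are expanded, so $\sum_a\beta_a\le2L\Lambda$. Also $\vartheta\le Cn^{-5\zeta}$ by (3). The accumulated error is therefore deterministically at most

$$CLn^{3\zeta}\left(n^{-\eta+2\zeta}+n^{-5\zeta}\right)=o(1).$$

Hence the left side of (12) is at most $(1+o(1))e^{-\Phi}$, with $\Phi$ evaluated initially.

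By (10), $e^{-z}W(z)\to(\kappa+u\rho)/h$ along $\Gamma$. When $u=0$, rounding $z$ up to $\Gamma$ gives the corresponding lower bound for all large real $z$. Pairs with $z_{ab}<\frac12\log L$ contribute at most $|\mathcal A||\mathcal B|\sqrt L/y=o(1)$ to $\sum\mu(a)\mu(b)$. Summing over the other pairs proves (12).

**Neighborhoods.** For an arc $e$, let $D_e(v)$ be the least cost of a path from an end of $e$ to $v$, this time counting all its nodes. The *ball* $G(e,r)$ consists of $e$ and all edges incident to nodes with $D_e\le r$. By (8), it can be revealed in $\tau=O(e^r)$ pairings. Its free half-edges, called its *boundary*, lie at nodes with $D_e>r$.

Whp every ball with $r\le3\eta L$ contains at most one cycle. Indeed, two independent cycles require two collisions. Each pairing lands at $v$ with conditional probability at most $x_v=2d_v/N$. If $o$ is the tail of $e$, listing the possible coincidences bounds the probability of two collisions by

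$$C\tau^4\left[\sum x_v^3+\Big(\sum x_v^2\Big)^2+x_o\sum x_v^2+x_o^2\right]\le C\tau^4\left[\sum x_v^3+x_o^2\right].$$

The sum over all arcs is at most $Cn^{12\eta}\sum d_v^3/N^2\le n^{12\eta-\gamma/2+o(1)}=o(1)$.

Suppose a ball has at most one cycle and contains a node $s$ with $D_e(s)\le r'+\log(d_s-1)$. Delete an edge of the cycle, if there is one. Give each boundary half-edge the mass $\prod(d_v-1)^{-1}$, taken over the tree path from $s$ to its node, including both ends.

By conservation, the total mass would be $d_s/(d_s-1)$ if the deleted half-edges were included. These account for at most $2/(d_s-1)$. Also $-\log\mu(b)>r-r'$ for each boundary half-edge $b$, since its node has $D_e>r$. The boundary is therefore a front at $s$, with total mass in $[1/2,3/2]$, individual masses below $e^{r'-r}$, and size $O(e^r\Delta)$. We call it the *boundary front* of $s$.

**The largest route cost.** Given $s,t$, reveal balls of radius $\eta L$ around an arc at each. If the balls meet, the nodes are joined at cost at most $2\eta L+\log\Delta\le L$. Otherwise take their boundary fronts, with $r'=0$. Each has at most $n^{1/2+2\eta}$ elements.

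In each front keep at most $\lfloor\sqrt n\rfloor$ elements, choosing the heaviest. If the retained mass is below $1/4$, the discarded mass exceeds $1/4$, so every retained mass is at least $n^{-1/2-3\eta}$. In that case reset the retained masses to $n^{-1/2}$. This understates costs by at most $3\eta L$ per front.

Apply (12) with $u=0$ and $y=n^{1+\zeta}$. Except with probability $2e^{-cn^\zeta}$, there is a connection of cost at most $(1+\zeta+6\eta)L$. Take a union bound over pairs. Since $\eta$ is arbitrary, whp

$$\max_{s,t}\ \min_{R:\,s\to t}\ell(R)\le(1+o(1))L. \tag{13}$$

By (2), the search bound $n^{2+o(1)}$ for $q=0$ consequently holds for every pair.

**Sampling paths through an arc.** Fix an arc $e$, and put

$$\delta=\gamma\zeta/3,\qquad j_*=\lceil3L\rceil,\qquad k_*=\lceil n^{3\delta}\rceil.$$

By (13), we may ignore paths of cost above $(1+\delta)L$.

A path through $e$ has two *arms*, leading from the ends of $e$ to $s$ and $t$. The cost of an arm counts all its nodes except the last, so the two costs add up to $\ell(R)$. Choose two lengths independently and uniformly from $\{0,\dots,j_*-1\}$, and run non-backtracking walks of these lengths away from $e$. Each relevant path is obtained with probability $1/(j_*^2\varphi_0(R))$.

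In particular, at most $j_*^2n^{1-\delta}=o(n)$ paths through $e$ have cost below $(1-\delta)L$, and we ignore these too. Call an arm *short* if its cost is at most $2\eta L$, and *long* otherwise. We treat the remaining paths in two classes:

- Class I has one short arm. For this class, use $r=3\eta L$.
- Class II has two long arms. For this class, use $r=\eta L$.

Let $\sigma(R)$ be the fraction of its pair's demand that the $\varphi_0$-routing assigns to $R$. Set $X=f(s,t)\varphi_0(R)\sigma(R)$ if the sample is a path in the chosen class, and $X=0$ otherwise. Then $0\le X\le n^{1+\delta}$, and

$$\text{load of the class on }e=j_*^2\,\mathbb E[X\mid G]. \tag{14}$$

Reveal $G(e,r)$, and suppose it has at most one cycle. We take $k_*$ samples in succession, revealing edges as needed. For each sample we construct an upper bound $Y$ for $X$ that depends only on revealed information. If the sample is outside the class, put $Y=0$.

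Otherwise, suppose each long arm leaves the ball through a still free boundary half-edge and then meets only new nodes. The unused half-edges at these nodes form a front at the end of the arm, say $t$. Give mass $1$ to those at $t$, and divide the mass by $d_v-1$ at each node $v$ on moving back along the arm. If the new nodes other than $t$ have total cost $\xi$, the total mass telescopes to

$$d_t-e^{-\xi}. \tag{15}$$

Expand this front until its masses are at most $n^{-\eta}$. A short arm lies inside the ball. For it, use the still free part of the boundary front of its end, with $r'=2\eta L$.

We must control how much of the boundary the samples consume. The *exit weight* of a boundary half-edge is the probability, summed over the two directions, that the walk first leaves through it after a self-avoiding route in the ball. Two nodes of the ball are joined by at most two paths inside it. Thus exit weights are at most $4n^{-\eta}$, and they sum to at most $2$. The masses of the at most $n$ boundary fronts used in Class I obey the same bounds.

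Abort if, in any of these weight systems, the paired boundary half-edges reach total weight $n^{-\eta/4}$. In that event set $Y=0$ for the current and all later samples.

The whole procedure, including the applications of (12) below, uses at most $n^{1-\eta/2}$ pairings. Boundary half-edges are deliberately chosen only along arms, which consumes weight at most $8j_*k_*n^{-\eta}=o(n^{-\eta/4})$. A random partner consumes conditional mean weight at most $4/N$. An exponential moment with parameter $n^\eta/4$ therefore bounds the probability of aborting by

$$(n+1)\exp\left(n^{\eta/2}-n^{3\eta/4}/8\right).$$

Call a sample in the class *irregular* if one of the following occurs before any abort. We stop processing it at the first such event. The bounds are conditional on earlier samples.

1. A long arm stays in the ball. The ball contains $O(e^r)$ possible arms, so this has probability $O(n^{-\eta})$.
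2. It exits through an already paired half-edge. This has probability $O(n^{-\eta/4})$.
3. It has a collision on or after leaving. This has probability $O(Ln^{-5\zeta})$.
4. Its last node has degree above $n^\zeta$. This has probability $O(n^{-\gamma\zeta})$.
5. An arm or expansion meets a new node of degree above $n^{1/4}$. There are $O(n^{\eta+\zeta})$ pairings, so this has probability $O(n^{\eta+\zeta-\gamma/4})$.
6. The expansions lose more than a fraction $1/L$ of a mass (15). The expected fraction lost is $O(L\vartheta)$ through colliding half-edges and $O(n^{\eta+\zeta}/N)$ through their partners. So this has probability $O(L^2n^{-5\zeta})$.

The total probability is $O(n^{-3\delta})$. For an irregular sample, put $Y=n^{1+\delta}$. These samples contribute $o(n)$ to $j_*^2\mathbb E[Y\mid\text{past}]$.

For a regular sample, the two fronts satisfy $|\mathcal A||\mathcal B|\le n^{3/4+5\eta}$ and the other hypotheses of (12), with $y=\varphi_0(R)$. Run that exploration, taking $\mathcal A$ from a long arm, and put

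$$Y=f(s,t)\,y\,\frac{\mathbf 1_{I_<=0}}{1+I_=}.$$

Each link produces a walk different from $R$ and from the earlier ones, because it contains a newly revealed edge. A walk of nominal cost $\ell(R)$ either is a path of that cost or contains a cheaper path. Hence $X\le Y$ unless the procedure aborts.

**Summing the load.** Since $1/(1+I)=\int_0^1(1-u)^I\,du$, Eq. (12) bounds the conditional mean of $Y$ for a regular sample by

$$(1+o(1))\,f(s,t)\,y\,Q\left((1-o(1))\frac{\mu_A\mu_By}{hN}\right). \tag{16}$$

After an arm exits, any specified sequence of new nodes has conditional probability at most $(1+o(1))\prod(d_v/N)$. Summing over arm lengths therefore produces the renewal measure $U_n$.

For Class II, let $x_0$ be the cost accumulated before the two exits. We get

$$j_*^2\,\mathbb E[Y\mid\text{past}]\le o(n)+(1+o(1))\sup_{x_0}\sum_{s,t}\frac{d_sd_t}{N^2}f(s,t)\iint y\,Q\left(\frac{c_*d_sd_ty}{hN}\right)U_n(d\xi)\,U_n(d\xi').$$

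Here $y=e^{x_0+\xi+\xi'}$, and both variables range over $[0,(1+\delta)L]$. By (15), we may take $c_*=1-o(1)$ when $\xi,\xi'\ge\sqrt L$, and $c_*=1/3$ elsewhere.

On each region, the integrand equals $hN/(c_*d_sd_t)$ times a translate of $g(\xi+\xi')$. The degrees of the end nodes thus cancel.

On the first region, one integration of $g$ gives at most $(1+o(1))/h$ by (11). The other integration gives at most $(1+\delta+o(1))L/h$ by (10). On the second region, the double integral of $g$ is $O(\sqrt L)$. Hence

$$j_*^2\,\mathbb E[Y\mid\text{past}]\le(1+\delta+o(1))\lambda. \tag{17}$$

For Class I, the probabilities of all short arms, summed over their lengths, total $O(\eta L)$. For each short arm, (16) and the first bound in (11) show that the sum over the long arm is $O(N)$. Therefore

$$j_*^2\,\mathbb E[Y\mid\text{past}]\le C\eta nL, \tag{18}$$

with $C$ independent of $\eta$.

Given $G$, the variables $X$ are independent and identically distributed. Apply Hoeffding's inequality to their average, and Azuma's inequality to the average of the variables $Y$, each with deviation $n^{1-\delta/4}$. Both failure probabilities are at most $\exp(-cn^{\delta/2})$.

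Together with the bound on aborting, this permits a union bound over all arcs. Equations (14), (17) and (18) show that whp every arc has load at most

$$(1+\delta+o(1))\lambda+C\eta nL.$$

Since $\lambda\ge cnL$ and $\eta$ is arbitrary, the congestion is $(1+o(1))\lambda$.

Finally, (9) forces the average load, with each arc weighted by the cost of its head, to be at least $(1-o(1))\lambda$. These weights are at least $\log2$ and sum to $O(N)$. Only $o(N)$ arcs can therefore fall short of $\lambda$ by a fixed fraction. The same argument applies to $B(v)/d_v$. We have reached the main result.

**Theorem 2.** *Assume (A1) and (A2), and fix demands in $[0,1]$ with total $F\ge cn^2$. Whp the $\varphi_0$-routing has congestion*

$$(1+o(1))\,\frac{F\log n}{\sum_vd_v\log(d_v-1)}.$$

*No routing on any network with these degrees is asymptotically better. Moreover, all but $o(N)$ arcs carry $(1+o(1))\lambda$, and all but $o(n)$ nodes have $B(v)=(1+o(1))\lambda d_v$.*

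The routes do not depend on the demands, and Dijkstra's algorithm computes them. If each pair must use a single path, choose its minimizer independently and uniformly. Chernoff's bound then preserves the conclusion.

On a random $d$-regular graph, the $\varphi_0$-routing is ordinary shortest path routing. Theorem 2 gives maximum node betweenness $(1+o(1))\,n\log_{d-1}n$, counting ordered pairs. This removes a factor $\log^2n$ from the bound of [13] and identifies the constant. It also meets the lower bound of [15] for all routings on graphs of maximum degree $d$.

**Other degree-based weights.** Take $f\equiv1$. Suppose $w(k)>0$ is not proportional to $\log(k-1)$ on $\{k:p_k>0\}$. We can choose $\theta>0$ and $K$ such that

$$M(\theta)>1,\qquad \bar w_K:=\sum_{k\le K}p_k^*w(k)>h/\theta. \tag{19}$$

If $\bar w=\sum p_k^*w(k)$ is finite, strict Jensen's inequality gives $M(h/\bar w)>1$, and we take $\theta$ slightly above $h/\bar w$. If $\bar w$ is infinite, any sufficiently small $\theta$ works.

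Suppose a minimum-$w$ routing has congestion at most $(1+\varepsilon)\lambda$. Let $B'(v)$ be the traffic through $v$ due to the pairs in (5). The deficits $(1+\varepsilon)\lambda d_v-B'(v)$ are nonnegative. By (9), applied to these pairs, their sum with weights $\log(d_v-1)$ is at most $(\varepsilon+o(1))n^2L$.

For $k\le K$, the ratio $w(k)/\log(k-1)$ is bounded. Consequently,

$$\sum_vB'(v)w(d_v)\ge\left(\bar w_K/h-C\varepsilon-o(1)\right)n^2L.$$

By (5), the left side is at most $(1/\theta+o(1))n^2L$. This contradicts (19) when $\varepsilon$ is a small constant.

**The load at a hub.** For $\varphi_q$ with $q>0$, the loss can be much larger. Assume (A3), write $\alpha=\alpha_q$, and fix $\varepsilon\in(0,1/4)$. We show that whp the congestion is at least $cn^{1-\varepsilon}\Delta^{1-\alpha}$. If $\Delta\le n^\varepsilon$, this follows from (9).

Otherwise, let $o$ have degree $\Delta$. Apply (4) twice, to disjoint sets of half-edges at $o$, with $\theta_-<\alpha$ and

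$$J_0=\lfloor\Delta/3\rfloor,\qquad J_1=\left\lceil\Delta^{1-\alpha/2}n^{(1-\varepsilon)/2}\right\rceil=o(n).$$

Whp the first exploration consumes only $o(\Delta)$ other half-edges of $o$, so the second can be started. We obtain at least $cJ_1^2$ pairs joined through $o$ by paths whose other nodes have bounded degree. Their weights are at most

$$x=\log\Delta+\frac{(1-\varepsilon)L-\alpha\log\Delta}{\theta_-}+C.$$

Choose $\theta_-<\alpha<\theta_+$ close enough that $e^{\theta_+x}\le n^{1-7\varepsilon/8}$. Counting the two arms as in (7), the expected number of paths through $o$ of weight at most $x$ is at most

$$C\Delta^{2-\theta_+}e^{\theta_+x}\le CJ_1^2n^{\varepsilon/8}.$$

Condition on one such path $R$, with bounded degrees away from $o$. A competitor of weight at most $x$ that avoids $o$ contains a subpath joining two nodes of $R\setminus\{o\}$ and using no edge of $R$. There are $O(L^2)$ choices for its end half-edges. By (7), it exists with probability $O(L^2n^{-7\varepsilon/8})$.

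The expected number of affected pairs is therefore $o(J_1^2)$. For the other pairs, every minimizer passes through $o$. Whp $B(o)\ge c\Delta^{2-\alpha}n^{1-\varepsilon}$, and division by $\Delta$ gives the claim. The last two arguments prove the following.

**Theorem 3.** *Assume (A1) and (A2), take $f\equiv1$, and break ties arbitrarily.*

*(i) If a fixed positive weight $w(k)$ is not proportional to $\log(k-1)$ on $\{k:p_k>0\}$, there is $c>0$ such that whp minimum-$w$ routing has congestion at least $(1+c)\lambda$.*

*(ii) If (A3) also holds and $0<q\le1$, then whp minimum-$\varphi_q$ routing has congestion at least $n^{1-o(1)}\Delta^{1-\alpha_q}$.*

For example, take a power law with exponent three and $\Delta=n^{1/2+o(1)}$. The routing of [6] puts at least $n^{1+(1-\alpha_1)/2-o(1)}$ units on some arc. Replacing each factor $d$ by $d-1$ reduces the maximum to $O(n\log n)$, with the optimal constant.

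## IV. CONCLUSIONS

The Wang–Pei formula extends to walkers with any backtracking weight $q\in[0,1]$. On the random networks considered here, its minimum between typical nodes has exponent $1+1/\alpha_q$, which is smallest at $q=0$.

The same choice solves the routing problem. Paths minimizing $\prod(d-1)$ keep every edge within a factor $1+o(1)$ of the best possible congestion, and they make betweenness asymptotically proportional to degree at almost all nodes. Every degree-based weight that is not proportional to $\log(d-1)$ on the limiting degree distribution loses at least a constant factor. Under (A3), the original degree product loses a power of $n$ whenever the largest degree grows as a power of $n$.

These results are asymptotic, and they require minimum degree three and uniformly random pairing. They do not cover networks with strong clustering or networks grown by preferential attachment.
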